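\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The global index of a CM torus]{Class numbers of CM tori, the range of their Tamagawa numbers and a sharp bound for the global index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
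The formulas of Guo, Sheu and Yu for the class number and the Tamagawa number of a CM torus contain a global norm index. We describe this index by reflex fields and show that every power of $2$ occurs as its value, already for Galois CM fields. For CM fields of degree $2g$ we prove that it is at most $2^{(\sqrt{2/\pi}+o(1))g/\sqrt{\log_2 g}}$, and that the constant $\sqrt{2/\pi}$ is best possible. The bound and its sharpness extend to CM algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be an algebraic torus over $\Q$. Its class number $h(T)$ is the order of $T(\Q)\backslash T(\A_f)/T(\widehat\Z)$, where $T(\widehat\Z)=\prod_pT(\Z_p)$ is the maximal compact subgroup of $T(\A_f)$. Its Tamagawa number $\tau(T)$ is the volume of $T(\A)^1/T(\Q)$ for a canonical measure. The study of both invariants goes back to Ono \cite{Ono1,Ono2}. For tori attached to CM algebras they enter the counting of polarized abelian varieties and of components of unitary Shimura varieties \cite{AAGG,GSY}.

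Let $K=\prod_{i=1}^rK_i$ be a product of CM fields, of total degree $2g$, with totally real subalgebra $K^+$ and norm $N=N_{K/K^+}$. From now on $T=T^{K,\Q}$ is the torus with
\[ T(R)=\{x\in(K\otimes R)^\times: N(x)\in R^\times\} \]
for every $\Q$-algebra $R$. Write $h_K$, $h_{K^+}$ and $Q$ for the products of the class numbers and of the Hasse unit indices of the components. Let $t$ be the number of finite places of $K^+$ ramified in $K$, and put $e_{T,p}=[\Z_p^\times:N(T(\Z_p))]$. The main theorem of Guo, Sheu and Yu \cite[Theorem 1.1]{GSY} states that
\begin{equation}\label{eq:GSY}
\tau(T)=\frac{2^r}{n_K},\qquad
h(T)=\frac{h_K}{h_{K^+}}\cdot\frac{\prod_p e_{T,p}}{2^{t-r}\,Q\,n_K},\qquad\text{where } n_K=[\A^\times:N(T(\A))\,\Q^\times].
\end{equation}
They determine the local indices $e_{T,p}$. For the global index $n_K$ they compute some special cases and prove that it divides $\prod_pe_{T,p}$, a bound which grows with the ramification.

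Li and R\"ud \cite[Appendix A]{AAGG} and R\"ud \cite{Rud} computed $\tau(T)$ for several classes of fields. R\"ud pointed out that no positive lower bound was known, and raised the possibility that there is none. Liang, Oki, Yang and Yu \cite{LOYY} gave a cohomological formula for $\tau(T)$ and proved that every power of $2$ is the Tamagawa number of some CM \emph{algebra}; see also Oki \cite{Oki}. Their small values $2^{-r}$ come from products of $r$ quaternion fields. They note that small values are hard to obtain from a single field: R\"ud's search through Galois groups left at most one candidate for the value $1/4$. To our knowledge it has remained open whether $n_K$ is bounded on CM fields.

In this paper we find the range of $n_K$ and its maximal growth with the degree. Write $K=K^+(\sqrt\delta)$ with $\delta\in(K^+)^\times$. For a place $p\le\infty$ of $\Q$, let $\Delta_p\subset\Q_p^\times/\Q_p^{\times2}$ be the subgroup generated by the norms $N_{K^+_v/\Q_p}(\delta)$, where $v$ runs over the places of $K^+$ above $p$. Put
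\[ \Sel(K)=\{a\in\Q^\times/\Q^{\times2}: a\in\Delta_p\text{ for all }p\},\qquad s(K)=\dim_{\F_2}\Sel(K),\qquad w_m=\binom{m}{\lfloor m/2\rfloor}. \]

\begin{thm}\label{main}
\begin{enumerate}
\item[(1)] For every CM algebra $K$ we have $n_K=2^{s(K)}$, and so
\[ \tau(T)=2^{r-s(K)},\qquad h(T)=\frac{h_K}{h_{K^+}}\cdot\frac{\prod_pe_{T,p}}{2^{t-r+s(K)}\,Q}. \]
A class $a$ lies in $\Sel(K)$ if and only if $\sqrt a$ belongs to the reflex field of every CM type of $K$, and $a\in\Delta_p$ for the finitely many primes $p$ with non-cyclic decomposition group in the Galois closure of $K$.
\item[(2)] We always have $s(K)\le g$, and
\[ s(K)\le\Big(\sqrt{\tfrac2\pi}+o(1)\Big)\frac{g}{\sqrt{\log_2(g/r)}}\qquad\text{as } g/r\to\infty, \]
uniformly in $K$. If all components have degree $2^{m+1}$, with $m\ge2$, then
\[ s(K)\le\Big(1+O\Big(\frac{\log m}{m}\Big)\Big)\,r\,w_m \]
with an absolute implied constant.
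\item[(3)] Let $m\ge1$ and let $g_1,\dots,g_r$ be positive multiples of $2^m$. For every integer $s$ with
\[ 0\le s\le r\cdot\max\Big\{m,\ w_m-\binom m2\Big\} \]
there are infinitely many CM algebras $K=\prod_iK_i$ with $[K_i:\Q]=2g_i$ and $s(K)=s$.
\item[(4)] For every $s\ge0$ there are infinitely many CM fields $K$, Galois over $\Q$, with $s(K)=s$.
\end{enumerate}
\end{thm}

Part (1) is a concrete form of the formula in \cite[Theorem 1.1(3)]{LOYY}; the main new results are (2)--(4). By Stirling's formula,
\begin{equation}\label{eq:stirling}
w_m=2^m\sqrt{2/(\pi m)}\,\big(1+O(1/m)\big).
\end{equation}
So (3) shows that the constant in (2) is optimal for every $r$. In terms of Tamagawa numbers we obtain the following.

\begin{cor}
\begin{enumerate}
\item[(1)] The Tamagawa numbers of the tori attached to CM fields are exactly $2,1,\frac12,\frac14,\dots$, and each is attained by a Galois CM field. For CM algebras with $r$ components they are exactly the numbers $2^n$ with $n\le r$.
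\item[(2)] Let $\tau_{\min}(g)$ be the least Tamagawa number attached to a CM field of degree $2g$. Then
\[ \limsup_{g\to\infty}\ \frac{\sqrt{\log_2g}}{g}\,\log_2\frac1{\tau_{\min}(g)}=\sqrt{\frac2\pi}, \]
and this value is the limit along the powers of $2$.
\end{enumerate}
\end{cor}

We do not determine $\tau_{\min}(g)$ exactly, and the bound in Theorem~\ref{main}(2) is not attained in every degree. For instance, we show that $\tau(T)=1$ for every CM field with odd $g$ and solvable Galois closure, which extends the Galois case due to Li and R\"ud. An example with $g=45$ shows that solvability is needed here.

The upper bound rests on a result about permutation groups. For a normal subgroup $A$ of a finite group $G$, put $d_G(A)=\dim\Hom(A,\F_2)^G$. Let $\beta(n)$ be the maximum of $d_G(A)$ over all transitive groups $G$ of degree $n$ and all their normal subgroups $A$.

\begin{thm}\label{perm}
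We have $\beta(n)\le(1+o(1))\,n/\sqrt{2\pi\log_2n}$ as $n\to\infty$. For $m\ge2$ we have $\beta(2^{m+1})\le(1+O(\log m/m))\,w_m$.
\end{thm}

The order of magnitude $n/\sqrt{\log n}$ for the number of generators of a transitive group is due to Kov\'acs and Newman \cite{KN} for nilpotent groups, to Bryant, Kov\'acs and Robinson \cite{BKR} for solvable groups, and to Lucchini, Menegazzo and Morigi \cite{LMM} in general. Abelian quotients are treated in \cite{LSS}. Tracey \cite{Tracey} found the best constant valid in all degrees, namely $\sqrt3/2$. For CM fields, his theorem and part (1) would give the first asymptotic bound of (2) with $\sqrt3$ in place of $\sqrt{2/\pi}$. We borrow from these works the use of chains in a Boolean lattice and the separate treatment of degrees with large odd part. The sharp constant comes from an additional commutator inequality, Lemma~\ref{two}.

Section~\ref{sec:index} proves Theorem~\ref{main}(1) and translates the problem into group theory. Section~\ref{sec:upper} proves Theorem~\ref{perm} and Theorem~\ref{main}(2). The fields in (3) and (4) are constructed in Section~\ref{sec:constr}. The last section contains examples in small degree and the case of odd $g$.

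\section{The global index and reflex fields}\label{sec:index}

\subsection{CM triples}
For a finite group $A$ we write $A^2$ for the subgroup generated by the squares, and $\ell(A)=\log_2|A|$.

\begin{defn}
A \emph{CM triple} $(G,X,\iota)$ consists of a finite set $X$, a group $G$ of permutations of $X$, and a central involution $\iota\in G$ without fixed points. A \emph{CM type} is a subset $\Phi$ with $X=\Phi\sqcup\iota\Phi$. Let $M(G)$ be the normal subgroup generated by the stabilizers of all CM types, and put
\[ s(G)=\dim\Hom(G/M(G),\F_2). \]
\end{defn}

Note that an element which sends some $x$ to $\iota x$ stabilizes no CM type.

A CM algebra $K$ gives a CM triple. Here $X=\Hom(K,\Qbar)$ with $\Qbar\subset\C$, the Galois closure $L$ is the compositum of the images of $K$, $G=\Gal(L/\Q)$, and $\iota$ is complex conjugation. The orbits of $G$ correspond to the components of $K$. The reflex field of a CM type is the fixed field of its stabilizer, so $L^{M(G)}$ is the intersection of all reflex fields.

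For $a\in\Q^\times$, let $\psi_a$ be the character of $\Gal(\Qbar/\Q)$ with values in $\F_2$ defined by $\sigma\sqrt a=(-1)^{\psi_a(\sigma)}\sqrt a$.

\subsection{Proof of Theorem~\ref{main}(1)}
An element $x\in\Q_p^\times$ lies in $N(T(\Q_p))$ if and only if the Hilbert symbol $(x,\delta)_v$ is trivial for all $v\mid p$. By the projection formula, $(x,\delta)_v=(x,N_{K_v^+/\Q_p}\delta)_p$. Hence $N(T(\Q_p))$ is the annihilator of $\Delta_p$ under the Hilbert pairing.

If $p$ is unramified in $L$, then $N(T(\Z_p))=\Z_p^\times$. Thus $N(T(\A))=\A^\times\cap\prod_pN(T(\Q_p))$, and this is an open subgroup containing the squares. By class field theory, the continuous characters of $\A^\times/\Q^\times$ of order at most $2$ are the maps $x\mapsto\prod_p(x_p,a)_p$ with $a\in\Q^\times/\Q^{\times2}$. Such a character is trivial on $N(T(\A))$ exactly when $a\in\Delta_p$ for all $p$. Therefore $n_K=|\Sel(K)|$, and the two formulas follow from \eqref{eq:GSY}.

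If $p$ splits completely in $L$, then $\Delta_p$ is trivial. By Chebotarev's theorem, every $a\in\Sel(K)$ therefore has $\sqrt a\in L$. So we may assume that $\sqrt a\in L$ and regard $\psi_a$ as a character of $G$.

Let $D\subset G$ be a decomposition group at $p$. The places $v\mid p$ of $K^+$ correspond to the orbits $Y$ of $\langle D,\iota\rangle$ on $X$. Choose a CM type $\Phi$ and put $\alpha_Y=\prod_{x\in Y\cap\Phi}x(\sqrt\delta)$. Then $\alpha_Y^2=N_{K_v^+/\Q_p}(\delta)$, and $\sigma\alpha_Y=(-1)^{\eta_Y(\sigma)}\alpha_Y$ for $\sigma\in D$, where
\[ \eta_Y(\sigma)=|\sigma(Y\cap\Phi)\setminus\Phi|\bmod2 . \]
Changing $\Phi$ changes $\alpha_Y$ only by a sign, so the character $\eta_Y$ does not depend on $\Phi$. Kummer theory gives
\begin{equation}\label{eq:local}
a\in\Delta_p\iff\psi_a|_D\text{ lies in the span of the }\eta_Y\text{ in }\Hom(D,\F_2).
\end{equation}

Suppose that $D=\langle\sigma\rangle$ is cyclic. If $\sigma$ stabilizes a CM type, then all $\eta_Y$ vanish, and \eqref{eq:local} says that $\psi_a(\sigma)=0$. Otherwise some orbit $Y$ of $\sigma$ is stable under $\iota$; if not, we could form a stable CM type by choosing one orbit from each conjugate pair. If $|Y|=2k$, then $\iota=\sigma^k$ on $Y$. Taking $Y\cap\Phi=\{x,\sigma x,\dots,\sigma^{k-1}x\}$ gives $\eta_Y(\sigma)=1$. So $\eta_Y$ spans $\Hom(D,\F_2)$, and \eqref{eq:local} imposes no condition.

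Every cyclic subgroup of $G$ is a decomposition group. The conditions at the places with cyclic $D$ thus say together that $\psi_a$ vanishes on $M(G)$, that is, $\sqrt a\in L^{M(G)}$. The remaining places are ramified primes, so they are finite in number.\qed

\begin{cor}\label{reduction}
We have $s(K)\le s(G)\le g$. If all decomposition groups of $L/\Q$ are cyclic, then $s(K)=s(G)$.
\end{cor}
\begin{proof}
Only $s(G)\le g$ remains to be shown. There are $2^g$ CM types, so the stabilizer of any one of them has index at most $2^g$ in $G$. It is contained in $M(G)$.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

\subsection{Reduction to transitive groups}
For $A$ normal in $G$ we have $d_G(A)=\ell(A/A^2[A,G])$. If $B\subset A$ is also normal in $G$, then left exactness of $\Hom(-,\F_2)^G$ gives
\begin{equation}\label{eq:subadd}
d_G(A)\le d_{G/B}(A/B)+d_G(B).
\end{equation}
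Suppose that $G$ is a permutation group with orbits of sizes $n_1,\dots,n_j$. Filter $A$ by the subgroups acting trivially on the first $i$ orbits. Each successive quotient is a normal subgroup of the group induced on one orbit. Hence
\begin{equation}\label{eq:orbits}
d_G(A)\le\beta(n_1)+\dots+\beta(n_j).
\end{equation}

A $2$-group of permutations of $n$ points has order at most $2^{n-1}$. If $P$ is a Sylow $2$-subgroup of $G$, then $A\cap P$ is a Sylow subgroup of $A$, so restriction of characters gives
\begin{equation}\label{eq:sylow}
d_G(A)\le d_P(A\cap P).
\end{equation}
In particular $\beta(n)\le n-1$. If $G$ is transitive of degree $n$, the size of each orbit of a Sylow $p$-subgroup is divisible by the $p$-part of $n$. So when $n$ is a power of $2$, the maximum $\beta(n)$ is attained by a transitive $2$-group.

\subsection{Halving a transitive $2$-group}
Let $P$ be a transitive $2$-group on a set $X$ with $|X|\ge2$. Choose a subgroup $P'$ of index $2$ containing a point stabilizer. It has two orbits $Y$ and $Y'$, which are exchanged by the elements outside $P'$. Let $\overline P$ be the transitive group induced by $P'$ on $Y$. For $A$ normal in $P$, put
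\[ A_0=\{a|_Y:a\in A\cap P'\},\qquad A_1=\{a|_Y:a\in A,\ a|_{Y'}=1\}. \]
These are normal subgroups of $\overline P$. Both operations preserve inclusions, and $P_0=\overline P$.

\begin{lemma}\label{halving}
Let $A$ and $B$ be normal subgroups of $P$.
\begin{enumerate}
\item[(1)] $\ell(A\cap P')=\ell(A_0)+\ell(A_1)$.
\item[(2)] $[A_0,B_0]\subset[A,B]_0$, and both $[A_1,B_0]$ and $[A_0,B_1]$ are contained in $[A,B]_1$.
\item[(3)] If $B\not\subset P'$, then $A_1\subset[A,B]_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The kernel of $A\cap P'\to A_0$ consists of the elements of $A$ trivial on $Y$. It is conjugate to the group of elements of $A$ trivial on $Y'$, which is isomorphic to $A_1$.

(2) Restriction to $Y$ and restriction to $Y'$ are homomorphisms on $P'$. In particular, the commutator of an element of $P'$ with an element trivial on $Y'$ is trivial on $Y'$.

(3) Let $a\in A$ be trivial on $Y'$ and let $b\in B\setminus P'$. Then $ba^{-1}b^{-1}$ is trivial on $Y$, so the commutator $aba^{-1}b^{-1}$ agrees with $a$ on $Y$.
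\end{proof}

For $A=B$ the next lemma is the bound $|A/[A,A]|\le2^{n/2}$ of Kov\'acs and Praeger \cite{KP}.

\begin{lemma}\label{two}
Let $A$ and $B$ be normal subgroups of a $2$-group $P$ of permutations of $n$ points. Then
\[ \ell(A)+\ell(B)\le n+2\,\ell([A,B]). \]
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. We may assume that $P=AB$. Put $C=[A,B]$.

Suppose that $P$ is intransitive, and split the points into two non-empty invariant sets $Y$ and $Y'$. Apply the induction hypothesis to the images of $A$ and $B$ on $Y$, and to the kernels of $A$ and $B$ on $Y$, which act faithfully on $Y'$. The commutator group of the images is the image of $C$, and that of the kernels lies in the kernel of $C$. Adding the two inequalities gives the claim.

Suppose that $P$ is transitive, and choose $P'$ as above. Then $C\subset P'$, so $\ell(C)=\ell(C_0)+\ell(C_1)$. By symmetry we may assume that $A\not\subset P'$. Since $\ell(A_0)\le n/2-1$, Lemma~\ref{halving} gives
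\[ \ell(A)=1+\ell(A_0)+\ell(A_1)\le n/2+\ell(A_1),\qquad B_1\subset C_0. \]
If also $B\not\subset P'$, then likewise $\ell(B)\le n/2+\ell(B_1)$ and $A_1\subset C_0$. Hence $\ell(A)+\ell(B)\le n+2\ell(C_0)$.

If $B\subset P'$, apply the induction hypothesis to $A_1$ and $B_0$. As $[A_1,B_0]\subset C_1$, we get
\[ \ell(A)+\ell(B)\le n/2+\big(\ell(A_1)+\ell(B_0)\big)+\ell(B_1)\le n+2\ell(C_1)+\ell(C_0).\qedhere \]
\end{proof}

\subsection{Degrees which are powers of $2$}
Let $P$ be a transitive $2$-group of degree $2^kn_0$. Halving $k$ times gives sets $X=X^{(0)}\supset\dots\supset X^{(k)}$, with a transitive group $P^{(i)}$ on each $X^{(i)}$. The set $X^{(k)}$ is a block for $P$ of size $n_0$. Let $P_{[k]}$ be the kernel of the action of $P$ on the $2^k$ translates of this block.

\begin{lemma}\label{kernel}
Let $A\subset P_{[k]}$ be a normal subgroup of $P$. Then $d_P(A)\le(n_0-1)w_k$. If $k\ge2$, then also
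\[ d_P(A)\le n_0\big(\tfrac12w_k+1.9^k\big). \]
\end{lemma}
\begin{proof}
For $S\subset\{1,\dots,k\}$ with indicator vector $(\varepsilon_1,\dots,\varepsilon_k)$, put $A_S=(\cdots(A_{\varepsilon_1})_{\varepsilon_2}\cdots)_{\varepsilon_k}$. This is a normal subgroup of $P^{(k)}$. Each intermediate group preserves all translates of $X^{(k)}$ in the set on which it acts, so it lies in the subgroup of index $2$ used at the next step. By Lemma~\ref{halving}(1), $\ell(A)=\sum_S\ell(A_S)$. The same applies to $C=A^2[A,P]$, and $C_S\subset A_S$. We claim that
\begin{equation}\label{eq:incl}
A_{S\cup\{i\}}\subset C_S\quad\text{if }i\notin S,\qquad\qquad [A_S,A_{S'}]\subset C_{S\cup S'}\quad\text{if }S\cap S'=\emptyset.
\end{equation}
The second inclusion follows from $[A,A]\subset C$ by applying Lemma~\ref{halving}(2) $k$ times. For the first, let $A'$ and $C'$ be the groups obtained from $A$ and $C$ after the first $i-1$ steps prescribed by $S$. From $[A,P]\subset C$ and Lemma~\ref{halving}(2) we get $[A',P^{(i-1)}]\subset C'$. Lemma~\ref{halving}(3) then gives $A'_1\subset C'_0$, and the remaining steps preserve this inclusion.

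Let $a_j$ and $c_j$ be the averages of $\ell(A_S)$ and $\ell(C_S)$ over the subsets $S$ of size $j$. Then
\[ d_P(A)=\ell(A)-\ell(C)=\sum_{j=0}^k\binom kj(a_j-c_j). \]
Averaging the first inclusion of \eqref{eq:incl} over the pairs $(S,i)$ gives $a_0\ge c_0\ge a_1\ge c_1\ge\dots\ge c_k\ge0$. Hence $\sum_j(a_j-c_j)\le a_0\le n_0-1$, which proves the first bound.

Let $k\ge2$ and $h=\lceil k/3\rceil$, so that $2h\le k$. For disjoint $S,S'$ of size $h$, Lemma~\ref{two} and \eqref{eq:incl} give $\ell(A_S)+\ell(A_{S'})\le n_0+2\ell(C_{S\cup S'})$. Averaging over all such pairs, we find
\[ \sum_{j=h}^{2h}(a_j-c_j)\le a_h-c_{2h}\le\frac{n_0}2. \]
These terms therefore contribute at most $n_0w_k/2$ to $d_P(A)$. For every other $j$, the number $j'=\min(j,k-j)$ is less than $k/3$. Since $\binom k{j'}2^{-j'}\le(3/2)^k$, we have $\binom kj\le(2^{1/3}\cdot3/2)^k<1.9^k$. So the other terms contribute at most $n_0\cdot1.9^k$.
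\end{proof}

\begin{prop}\label{twopower}
For $m\ge2$ we have $\beta(2^{m+1})\le(1+O(\log m/m))\,w_m$.
\end{prop}
\begin{proof}
We apply \eqref{eq:subadd} to a transitive $2$-group $P$, with $B=A\cap P_{[k]}$. The group $P/P_{[k]}$ is transitive of degree $2^k$.

Taking $n_0=2$, the first bound of Lemma~\ref{kernel} gives $\beta(2^{k+1})\le\beta(2^k)+w_k$. Since $\beta(2)=1$ and $2w_{k+1}\ge3w_k$ for $k\ge1$, induction gives $\beta(2^k)\le2w_k$.

Now let $m$ be large, and take $k=m-\lceil\log_2m\rceil$ and $n_0=2^{m+1-k}$. The second bound of Lemma~\ref{kernel} gives
\[ \beta(2^{m+1})\le2w_k+2^{m-k}w_k+2^{m+1}\,0.95^k. \]
By \eqref{eq:stirling}, the middle term is $(1+O(\log m/m))w_m$ and the other two are $O(w_m/m)$.
\end{proof}

\subsection{Proof of Theorem~\ref{perm}}
It remains to prove the first assertion. Let $G$ be transitive of degree $n=2^au$ with $u$ odd, let $A$ be normal in $G$, and put $\lambda=\log_2n$.

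{\bf Case $\log_2u\le\lambda^{2/3}$.} Here $a=(1+o(1))\lambda$. The orbit sizes $n_i$ of a Sylow $2$-subgroup are powers of $2$, each at least $2^a$. By \eqref{eq:sylow}, \eqref{eq:orbits}, Proposition~\ref{twopower} and \eqref{eq:stirling},
\[ d_G(A)\le(1+o(1))\sum_i\frac{n_i}{\sqrt{2\pi\log_2n_i}}\le(1+o(1))\frac n{\sqrt{2\pi\lambda}}. \]

{\bf Case $\log_2u>\lambda^{2/3}$.} Let $q$ be the largest prime power dividing $u$, say a power of $p$. Since $u$ divides $\operatorname{lcm}(1,\dots,q)$, Chebyshev's estimate gives $q\gg\lambda^{2/3}$. Let $U$ be a Sylow $p$-subgroup of $G$. All its orbits have size at least $q$.

Put $C=A^2[A,G]$ and $H=AU$. As $A/C$ is a central $2$-subgroup of $G/C$, the group $CU$ is normal in $H$ and $H/CU\simeq A/C$. By the Frattini argument, the normalizer of $U$ in $H$ maps onto this quotient. Hence so does a Sylow $2$-subgroup $P$ of that normalizer, and $d_G(A)\le\ell(P)$.

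The group $P$ permutes the orbits of $U$, of which there are at most $n/q$. So the subgroup $P^*$ preserving each of them satisfies $\ell(P/P^*)\le n/q$. Let $O$ be an orbit of $U$, of size $p^f$, and let $Z$ be a subgroup of $P^*$. By Glauberman's lemma on coprime action \cite[Lemma 3.24]{Isaacs}, the fixed points of $Z$ in $O$ form one non-empty orbit of the centralizer of $Z$ in $U$. Their number is thus a power of $p$.

Starting from $P^*$, pass repeatedly to the stabilizer of a point of $O$ which is not yet fixed. Each step has index at most $|O|$ and multiplies the number of fixed points by at least $p$. So there are at most $f$ steps, and the group induced by $P^*$ on $O$ has order at most $|O|^f$. The function $(\log x)^2/x$ decreases for large $x$, so for large $n$
\[ d_G(A)\le\frac nq+\sum_O(\log_2|O|)^2\le\frac{n\,(1+(\log_2q)^2)}q=o\Big(\frac n{\sqrt\lambda}\Big). \]
This completes the proof.\qed

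\subsection{Proof of Theorem~\ref{main}(2)}
The bound $s(K)\le g$ is in Corollary~\ref{reduction}. Let $[K_i:\Q]=2g_i$. That corollary and \eqref{eq:orbits} give
\[ s(K)\le d_G(G)\le\sum_{i=1}^r\beta(2g_i). \]
If all $g_i$ equal $2^m$, we conclude by Proposition~\ref{twopower}. In general, put $\gamma=g/r$. The components with $g_i\le\gamma/\log_2\gamma$ contribute at most $2g/\log_2\gamma$ in total, because $\beta(n)<n$. By Theorem~\ref{perm}, each other component contributes at most $(\sqrt{2/\pi}+o(1))g_i/\sqrt{\log_2\gamma}$. Summing gives the result.\qed

\section{Construction of CM fields with prescribed index}\label{sec:constr}

\subsection{Realization of CM triples}
We use Shafarevich's theorem in the following form.

\begin{thm}\label{shaf}
Every finite $2$-group is the Galois group of a totally real Galois extension of $\Q$ in which all decomposition groups are cyclic.
\end{thm}
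\begin{proof}
This is \cite[Theorem 9.5.11]{NSW} for the prime $2$ and the trivial operator group. The local conditions in that theorem are recalled in \cite[Section 2]{Sonn}. They say that the infinite place splits completely and that every ramified prime has a cyclic, totally ramified local extension. Total reality and cyclicity of the decomposition groups pass to Galois subextensions.
\end{proof}

\begin{lemma}\label{twist}
Let $(G,X,\iota)$ be a CM triple. Let $L_0/\Q$ be a totally real Galois extension whose Galois group is identified with a subgroup $G_0\subset G$ satisfying $G=G_0\langle\iota\rangle$. Then there are infinitely many CM algebras with triple $(G,X,\iota)$ and with the following property: the decomposition groups are those of $L_0/\Q$ at the primes ramified in $L_0$, and are cyclic at all other places.
\end{lemma}
\begin{proof}
Let $\rho_0:\Gal(\Qbar/\Q)\to G$ be the homomorphism given by $L_0$, and let $c$ be $8$ times the product of the primes ramified in $L_0$. There are infinitely many primes $q$ whose Frobenius in $L_0(\zeta_c)$ is complex conjugation. Such a $q$ splits completely in $L_0$ and satisfies $q\equiv-1\pmod c$. So $q$ is the only prime ramified in $\Q(\sqrt{-q})$, and all primes dividing $c$ split in this field.

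Put $\rho(\sigma)=\rho_0(\sigma)\,\iota^{\psi_{-q}(\sigma)}$. This homomorphism agrees with $\rho_0$ on the decomposition groups at the primes dividing $c$. It maps the decomposition and inertia groups at $q$ onto $\langle\iota\rangle$, and it is unramified at the other primes. Its image contains $\iota$, hence also $G_0$, so it is surjective. It sends complex conjugation to $\iota$. The \'etale algebra attached to the Galois set $X$ is therefore a CM algebra with the required properties. It is ramified at $q$, so varying $q$ gives infinitely many.
\end{proof}

Theorem~\ref{shaf}, Lemma~\ref{twist} and Corollary~\ref{reduction} give the following.

\begin{cor}\label{realize}
If $G$ is a $2$-group, then every CM triple $(G,X,\iota)$ is the triple of infinitely many CM algebras $K$ with $s(K)=s(G)$.
\end{cor}

\begin{lemma}\label{operations}
Let $(G,X,\iota)$ and $(G',X',\iota')$ be CM triples.
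\begin{enumerate}
\item[(1)] The triple $(G\times G',X\sqcup X',(\iota,\iota'))$ has $s(G\times G')=s(G)+s(G')$.
\item[(2)] The triple $(G\wr\Z/2\Z,\,X\sqcup X,\,(\iota,\iota))$ has $s(G\wr\Z/2\Z)=s(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $M(G\times G')=M(G)\times M(G')$.

(2) The element $\theta$ exchanging the two copies of $X$ stabilizes a CM type. The characters of the wreath product with values in $\F_2$ which vanish on $\theta$ are the maps $(x,y)\theta^j\mapsto\psi(xy)$ with $\psi\in\Hom(G,\F_2)$. The element $(x,y)$ stabilizes a CM type if and only if both $x$ and $y$ do. The element $(x,y)\theta$ does so if and only if $xy$ does. So the character vanishes on all stabilizers exactly when $\psi$ vanishes on $M(G)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(4)}
By Corollary~\ref{realize} it suffices to find a $2$-group $G$ with a central involution $\iota$ such that $s(G)=s$ for the regular action. For $s=0$ take $G=(\Z/2\Z)^2$. Both involutions other than $\iota$ stabilize a CM type, so $M(G)=G$.

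For $s\ge1$ we use a group in which every element outside the Frattini subgroup has $\iota$ as a power. Groups of this kind were constructed for other purposes by Wall \cite{Wall} and by Malestein and Putman \cite[Proposition 2.3]{MP}. Here is a short model.

Let $n\ge\max(s,2)$ be a power of $2$. Let $\mathcal O$ be the twisted polynomial ring over $\F_{2^n}$ in a variable $\Pi$ with $\Pi a=a^2\Pi$, taken modulo $\Pi^{n+1}$. Then $1+\Pi\mathcal O$ is a finite $2$-group with central involution $\iota=1+\Pi^n$. The map $\kappa:1+a\Pi+\cdots\mapsto a$ is a homomorphism to the additive group $\F_{2^n}$. If $a=\kappa(x)\ne0$, then
\[ x^n=1+(x-1)^n=1+a^{1+2+\dots+2^{n-1}}\Pi^n=\iota. \]
Let $G$ be generated by $s$ elements whose images under $\kappa$ are linearly independent over $\F_2$. Then $\iota\in G$. An element having $\iota$ as a power stabilizes no CM type, so $M(G)\subset\ker\kappa$ and $s(G)\ge s$. Since $G$ has $s$ generators, $s(G)=s$.\qed

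\subsection{Transitive triples of degree $2^{m+1}$}
We now construct groups with many generators in which only the identity stabilizes a CM type. Let $m\ge2$ and $V=\F_2^m$, with standard basis $e_1,\dots,e_m$ and coordinates $x_1,\dots,x_m$. Let $I_j$ be the space of polynomial functions $V\to\F_2$ of degree at most $m-j$, with $I_{m+1}=0$. Identify $I_j/I_{j+1}$ with $\Lambda^jV$ by sending $\prod_{i\notin S}x_i$ to $\bigwedge_{i\in S}e_i$.

For $v\in V$ put $(\partial_vf)(x)=f(x+v)+f(x)$. Then $\partial_vI_j\subset I_{j+1}$, and $\partial_v$ induces the map $\omega\mapsto v\wedge\omega$ on the quotients. This is clear for $v=e_i$, and follows in general from $\partial_{v+v'}=\partial_v+\partial_{v'}+\partial_v\partial_{v'}$.

\begin{lemma}\label{phi}
Suppose that $k=2$, or that $m\ge5$ and $k=\lceil m/2\rceil$. Then there is a linear map $\phi:V\to\Lambda^{k-1}V$ such that
\begin{equation}\label{eq:aniso}
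v\wedge\phi(v)\ne0\qquad\text{for all }v\ne0.
\end{equation}
\end{lemma}
\begin{proof}
For $k=2$, identify $V$ with $\F_{2^m}$ and let $\phi$ be multiplication by an element outside $\F_2$.

In the other case $2\le k-1\le m-3$. For $v\ne0$, the map $\omega\mapsto v\wedge\omega$ on $\Lambda^{k-1}V$ has rank $\binom{m-1}{k-1}\ge\binom{m-1}2\ge m$. So the proportion of linear maps $\phi$ with $v\wedge\phi(v)=0$ is at most $2^{-m}$. There are only $2^m-1$ vectors $v\neq0$, so some $\phi$ satisfies \eqref{eq:aniso}.
\end{proof}

\begin{prop}\label{family}
Let $2\le k\le m$, and let $\phi:V\to\Lambda^{k-1}V$ be a linear map satisfying \eqref{eq:aniso}. Let $W\subset\Lambda^kV$ be the span of the elements $v\wedge\phi(v)$. For every integer $s$ with
\[ m\le s\le m+\binom mk-\dim W \]
there is a CM triple $(G,X,\iota)$ with $G$ a transitive $2$-group, $|X|=2^{m+1}$ and $s(G)=s$.
\end{prop}
\begin{proof}
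Let $X=V\times\F_2$. For $v\in V$ and $f:V\to\F_2$, let $[v,f]$ be the permutation $(x,z)\mapsto(x+v,z+f(x))$. Put $\iota=[0,1]$ and
\[ E=\{[v,f]: v\in V,\ f\in I_{k-1},\ f\bmod I_k=\phi(v)\}. \]
We have $[v,f][v',f']=[v+v',f+f'+\partial_{v'}f]$ and $\partial_{v'}I_{k-1}\subset I_k$. Hence $E$ is a group. It is an extension of $V$ by $I_k$, where $V$ acts on $I_k$ by translation, and $\iota$ is central in it.

The square of $[v,f]\in E$ is $[0,\partial_vf]$, and $\partial_vf\in I_k$ has class $v\wedge\phi(v)$ in $\Lambda^kV$. This has two consequences. First, $E^2$ lies in the preimage of $W$ in $I_k$, so
\[ \dim E/E^2\ge m+\binom mk-\dim W\ge s. \]
Second, by \eqref{eq:aniso} every involution of $E$ has the form $[0,f]$ with $f\ne0$. It sends $(x,0)$ to $\iota(x,0)$ for any $x$ with $f(x)=1$. So the stabilizer in $E$ of a CM type contains no involution, and is trivial.

Choose $s$ elements of $E$ which are independent in $E/E^2$ and whose images span $V$. Let $G$ be the group they generate. Then $\dim\Hom(G,\F_2)=s$. The group $G\cap I_k$ is stable under translations, and it is non-zero by \eqref{eq:aniso}. It therefore contains a non-zero function fixed by the $2$-group $V$, which must be the constant $1$. So $\iota\in G$, and $G$ is transitive on $X$. Finally $M(G)=1$, whence $s(G)=s$.
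\end{proof}

\subsection{Proof of Theorem~\ref{main}(3)}
We first show that each $s$ with $0\le s\le\max\{m,w_m-\binom m2\}$ equals $s(G)$ for some transitive $2$-group triple of degree $2^{m+1}$.

In degree $4$, the regular actions of $(\Z/2\Z)^2$ and $\Z/4\Z$ give $s=0$ and $s=1$. For $s\ge2$, Proposition~\ref{family} with $k=2$ and with $s$ in place of $m$ gives the value $s$ in degree $2^{s+1}$. By Lemma~\ref{operations}(2) we can double the degree without changing $s(G)$. This covers all $s\le m$.

If $w_m-\binom m2>m$, then $m\ge5$. Take $k=\lceil m/2\rceil$ and $\phi$ as in Lemma~\ref{phi}. The space $W$ is spanned by the elements $e_i\wedge\phi(e_i)$ and $e_i\wedge\phi(e_j)+e_j\wedge\phi(e_i)$ with $i<j$. So $\dim W\le m+\binom m2$, and Proposition~\ref{family} covers the remaining values.

Now write $g_i=2^{m_i}u_i$ with $u_i$ odd and $m_i\ge m$, and write the given $s$ as a sum of $r$ numbers in the above range. By Lemma~\ref{operations} and Corollary~\ref{realize}, there are infinitely many CM algebras $K'=\prod_iK_i'$ with $[K_i':\Q]=2^{m_i+1}$ and $s(K')=s$.

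Choose totally real fields $F_i$ of degree $u_i$ and put $K_i=K_i'F_i$. This is a CM field of degree $2g_i$, and we may use the same $\delta$ for $K$ and $K'$. If a place $v$ of $K_i^+$ lies over a place $v'$ of $K_i'^+$, the norm of $\delta$ at $v$ is its norm at $v'$ raised to the local degree. Over each $v'$ at least one local degree is odd. So $K$ and $K'$ have the same groups $\Delta_p$, and $s(K)=s$.\qed

\section{Examples}

\subsection{Small degrees}
Theorem~\ref{main}(3) with $m=3$ gives CM fields of degree $16$ with $\tau(T)=1/4$. In degree $32$ one can improve on the general estimate for $\dim W$. Take $V=\F_4^2$, $k=2$, and let $\phi$ be multiplication by a generator of $\F_4^\times$. Then $v\wedge\phi(v)$ is constant on the three non-zero vectors of each of the five $\F_4$-lines. The five values add up to zero, since a quadratic function on $\F_2^4$ has sum zero. So $\dim W\le4$. Proposition~\ref{family} and Corollary~\ref{realize} give CM fields of degree $32$ with
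\[ n_K=64,\qquad\tau(T)=1/32. \]

By Lemma~\ref{operations}(1), there are also CM algebras with $\tau(T)=2^{-5g/16}$ whenever $16\mid g$, and products of $g$ imaginary quadratic fields with $s(K)=g$. In particular, the bound $s(K)\le g$ is attained for every $g$.

\subsection{Solvable Galois closures}
For solvable groups the odd part of the degree does not enter the bound.

\begin{prop}\label{solvable}
Let $K$ be a CM field with solvable Galois closure, and write $g=2^mu$ with $u$ odd. Then $s(K)\le2^m$. If $g$ is odd, then $n_K=2$ and $\tau(T)=1$.
\end{prop}
\begin{proof}
Let $U$ be a Hall $2'$-subgroup of $G$. Its orbits on $X$ have odd size divisible by $u$. So there are at most $2^{m+1}$ of them, and $\iota$ pairs them off. The set of $U$-stable CM types is therefore non-empty and has at most $2^{2^m}$ elements.

The normalizer of $U$ permutes this set, with stabilizers contained in $M(G)$. Since $U\subset G^2$ and Hall subgroups of $G^2$ are conjugate, the Frattini argument shows that this normalizer maps onto $G/G^2$. Hence $|G/G^2M(G)|\le2^{2^m}$, and $s(K)\le2^m$ by Corollary~\ref{reduction}.

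The class of $N_{K^+/\Q}(\delta)$ always lies in $\Sel(K)$. If $g$ is odd, it is negative, and so $s(K)\ge1$.
\end{proof}

\subsection{An example with odd $g$}
We construct CM fields with $g=45$ and $\tau(T)=1/2$. Let $G=S_6\times\langle\iota\rangle$, and let $P\subset S_6$ be the Sylow $2$-subgroup generated by $(12)$, $(13)(24)$ and $(56)$. Let $\chi:P\to\F_2$ be the character with values $0,1,1$ on these generators. Put $H=\{x\iota^{\chi(x)}:x\in P\}$ and $X=G/H$. This is a transitive CM triple with $|X|=90$.

The three classes of involutions of $S_6$ are represented by the pairs
\[ (12),\ (56);\qquad(12)(34),\ (13)(24);\qquad(12)(34)(56),\ (13)(24)(56), \]
and $\chi$ takes both values on each pair. So for every involution $y\ne\iota$ of $G$, the element $y\iota$ is conjugate into $H$. Then $y$ sends some $x\in X$ to $\iota x$. Thus the stabilizers of CM types have odd order, and $M(G)\subset A_6$.

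By \cite{Kedlaya} there is a totally real sextic field with squarefree discriminant whose Galois closure $L_0$ has group $S_6$. Let $K$ be given by Lemma~\ref{twist}. The non-trivial inertia groups of $L_0$ are generated by transpositions. So a non-cyclic decomposition group for $K$ is conjugate to $D=\langle y,(56)\rangle\subset P$, where $y$ is $(12)$, $(12)(34)$ or the $4$-cycle $(12)\cdot(13)(24)$.

The orbit $Y=\{H,\iota H\}$ has $\eta_Y=\chi|_D$. In the last two cases this is the restriction of the sign character $\sgn$ of $S_6$. In the first case, the characters attached to $Y$ and to $(15)(26)Y$ span $\Hom(D,\F_2)$. Hence $\sgn$ vanishes on $M(G)$ and satisfies \eqref{eq:local} at every non-cyclic $D$. It corresponds to the discriminant of the sextic field, which is thus a non-trivial positive class in $\Sel(K)$.

The negative class $N_{K^+/\Q}(\delta)$ also lies in $\Sel(K)$, and $\dim\Hom(G,\F_2)=2$. We conclude that $s(K)=2$ and $\tau(T)=1/2$.

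\begin{question}
(1) For CM fields of degree $2^{m+1}$, the maximum of $s(K)$ lies between $w_m-\binom m2$ and $(1+O(\log m/m))w_m$. Our examples attain $w_m$ for $m\le4$. Is $s(K)\le w_m$ for all $m$?

(2) The Galois fields in the proof of Theorem~\ref{main}(4) can be taken of degree at most $2^{4s^2}$ when $s\ge1$. What is the least degree of a Galois CM field with $s(K)=s$?
\end{question}

\end{document}
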